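# RECOVERING THE CHIRAL MASS SHIFT FROM SMALL $P^+$

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that the canonical light-cone Hamiltonian of the massive Schwinger model, with all Fock sectors kept and no zero modes, gives the boson the exact mass shift $2e^\gamma m\mu$ at $\theta=0$. This removes the two percent discrepancy between the light-cone and bosonization results. The bounds are nonperturbative and uniform in the harmonic resolution. They also fix, without a fit, the coefficient of the operator induced by regulating $p^+=0$.

## 1 Introduction

My subject is the term linear in the fermion mass $\mu$ in the spectrum of the Schwinger model. With $m=e/\sqrt\pi$, bosonization gives [1]

$$M^2=m^2+2e^\gamma m\mu\cos\theta+O(\mu^2).\tag{1}$$

The canonical light-cone Hamiltonian contains $\mu$ only through $\mu^2$. McCartor [2,3] found that regulating the $p^+=0$ singularity induces a further operator, which reproduces (1) in first-order perturbation theory. He expected that its coefficient in discretized light-cone quantization (DLCQ) would have to be fitted, and he knew of no automatic way to obtain such infrared operators.

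I shall show that at $\theta=0$ the partons of small but nonzero $p^+$ produce the whole shift by themselves. The induced operator stands in for those partons which the cutoff removes, and this determines its coefficient. I first state the result, then prove matching lower and upper bounds, and close with some remarks on what is left open.

## 2 The Induced Operator

Set $m=1$ and take antiperiodic fermions. The modes $b_j,d_j$, $j\ge0$, carry momentum $r_j=j+\frac12$. Write $\psi_j=b_j$ and $\psi_{-1-j}=d_j^\dagger$. For $n\geq1$ the currents are

$$\alpha_n=\sum_k\psi_k^\dagger\psi_{k+n}=\sum_{j\ge0}(b_j^\dagger b_{j+n}-d_j^\dagger d_{j+n})+\sum_{i+j=n-1}d_ib_j,\tag{2}$$

with $[\alpha_n,\alpha_{n'}^\dagger]=n\delta_{nn'}$. On neutral states of total momentum $K$ the mass-squared operator is

$$H=K(h+\mu^2v+gw),\tag{3}$$

$$h=\sum_{n\ge1}\frac{\alpha_n^\dagger\alpha_n}{n^2},\qquad v=\sum_{j\ge0}\frac{b_j^\dagger b_j+d_j^\dagger d_j}{r_j},\qquad w=2-U-U^\dagger .$$

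The canonical Hamiltonian has $g=0$. The operator $U$ is defined by $U|0\rangle=|0\rangle$, $Ub_j^\dagger=b_{j-1}^\dagger U$ with $b^\dagger_{-1}=0$, and $Ud_j^\dagger=d_{j+1}^\dagger U$. On states of charge $Q$ the boson–fermion correspondence [4] gives

$$U=(-1)^Q\oint\frac{dz}{2\pi iz}\,z^Q\,e^{\sum\alpha_n^\dagger z^n/n}\,e^{-\sum\alpha_nz^{-n}/n}.\tag{4}$$

So $w$ is McCartor's operator at $\theta=0$, with its vacuum value subtracted.

Both $v$ and $w=(1-U)^\dagger(1-U)+b_0^\dagger b_0$ are nonnegative and conserve the number of partons. For a valence state $\sum_{j<K}\Phi_jb^\dagger_{K-1-j}d_j^\dagger|0\rangle$,

$$\langle v\rangle=\sum_j\frac{|\Phi_j|^2+|\Phi_{K-1-j}|^2}{r_j},\qquad\langle w\rangle=|\Phi_0|^2+|\Phi_{K-1}|^2+\sum_{j=1}^{K-1}|\Phi_j-\Phi_{j-1}|^2.\tag{5}$$

Two lines of earlier work bear on (3). In the valence approximation to the canonical theory, Bergknoff [5] found the linear coefficient $2\pi/\sqrt3=3.628$ instead of $2e^\gamma=3.562$. It comes from 't Hooft's endpoint behavior $x^{\sqrt3\mu/\pi}$ [6]. Harada, Heinzl and Stern [7] found that the discrepancy survived a numerical treatment with up to six partons. They named higher Fock sectors as one possible cause, but left the question open.

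Paston, Prokhvatilov and Franke [8,9] obtained (3) with $g=e^\gamma\mu$, and its extension to other $\theta$, by matching to covariant perturbation theory in all orders of $\mu$. That matching takes the covariant theory as input. It also does not control the canonical spectrum, whose perturbation series has terms growing with $\ln K$.

To state the result, put

$$g=\kappa e^\gamma\mu,\qquad\beta=e^{-\gamma}\mu,\qquad Y=\ln K,\qquad\tau=\beta Y,$$

$$\mathcal E=e^\gamma\mu\,\frac{\kappa+\tanh\tau}{1+\kappa\tanh\tau},\qquad\varphi(y)=\frac{\cosh(\tau-\beta y)+\kappa\sinh(\tau-\beta y)}{\cosh\tau+\kappa\sinh\tau}.$$

Throughout, $0\le\kappa\le\kappa_0$, and $C$ denotes constants that depend only on $\kappa_0$.

**Theorem.** *For all sufficiently small $\mu>0$ and every $K\ge1$, the lowest eigenvalue $M^2$ of $H$ satisfies*

$$-C\mu^2\le M^2-1-2\mathcal E\le C\mu^2\ln(1/\mu).\tag{6}$$

*Normalize the eigenvector so that its valence wave function $\Phi_j$ has mean one. Then, with $y_j=\ln(K/r_j)$,*

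$$\sum_{j=1}^{K-1}\frac{|\Phi_j-\varphi(y_j)|^2}{r_j}\le C\ln(1/\mu).\tag{7}$$

The threshold for $\mu$ does not depend on $K$. We may therefore set $g=0$ and let $K\to\infty$ at fixed $\mu$. Every limit point obeys

$$M^2=1+2e^\gamma\mu+O\big(\mu^2\ln(1/\mu)\big).$$

The proof uses the following properties of $\varphi$ on $[0,Y]$. It decreases from $\varphi(0)=1$, solves $e^{2\gamma}\varphi''=\mu^2\varphi$, and has $e^{2\gamma}\varphi'(Y)=-g\varphi(Y)$. Hence

$$\mathcal E=-e^{2\gamma}\varphi'(0)=\int_0^Y(e^{2\gamma}\varphi'^2+\mu^2\varphi^2)\,dy+g\varphi(Y)^2.\tag{8}$$

Also $0\le\varphi\le2e^{-\beta y}$ and $0\le-\varphi'\le C\mu e^{-\beta y}$. Finally, I shall use repeatedly that

$$\iint\frac{f(y)f(y')}{4\cosh^2\frac12(y-y')}\,dy\,dy'\le\int f^2\,dy\tag{9}$$

for real $f$, which holds because the kernel has integral one.

## 3 The Boson Basis

For a partition $\lambda$ of $K$, let $N_\lambda$ be the squared norm of $\prod_i\alpha^\dagger_{\lambda_i}|0\rangle$. Write a state as $\sum_\lambda N_\lambda^{-1}F(\lambda)\prod_i\alpha^\dagger_{\lambda_i}|0\rangle$. The weights $1/N_\lambda$ are the probabilities of the cycle types of a random permutation of $K$ objects, and I denote their average by $\mathbb E$. The squared norm of the state is $\mathbb E|F|^2$, the operator $h$ is multiplication by $\sum_i1/\lambda_i$, and

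$$\sum_{K\ge0}z^K\,\mathbb E\prod_iu_{\lambda_i}=\exp\sum_n\frac{u_nz^n}n.\tag{10}$$

The one-boson state $\Omega=\alpha_K^\dagger|0\rangle$ has $\Phi_j=1$, $\|\Omega\|^2=K$ and $Kh=1$. On its orthogonal complement $Kh\ge4$.

Charge conjugation $\mathcal C$ exchanges $b$ and $d$. It sends $\alpha_n$ to $-\alpha_n$ and commutes with $h$, $v$ and $w$.

We shall also need states of charge $-1$. Let the *level* $P$ be their momentum minus $\frac12$, and let $\xi_k$ be the component of $\xi$ at level $k$. A neutral state is made by attaching one fermion:

$$\mathcal J_K\xi=\sum_k\psi^\dagger_{K-1-k}\xi_k,\qquad\alpha_n\mathcal J_K=\mathcal J_{K-n}(1+\alpha_n).\tag{11}$$

The second relation follows from $[\alpha_n,\psi_k^\dagger]=\psi^\dagger_{k-n}$.

The vector $\omega_z=\sum_jz^jd_j^\dagger|0\rangle$ obeys $\alpha_n\omega_z=-z^n\omega_z$ and $(1-z)\mathcal J_0\omega_z=|0\rangle$. Taking $z=e^{-1/s}$ in (11), we see that the valence state

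$$X^s:\ \Phi_j=(1-e^{-1/s})e^{-j/s}\qquad\text{has}\qquad F^s(\lambda)=\prod_i(1-e^{-\lambda_i/s}).\tag{12}$$

This includes $s=0$, where $\Phi_j=\delta_{j0}$ and $F^0=1$.

Euler's constant enters through $S(\sigma)=\sum_n(1-e^{-\sigma/n})/n$. For $\sigma\ge1$,

$$S(\sigma)=\ln\sigma+2\gamma+O(\sigma^{-1}),\qquad S'(\sigma)=\sigma^{-1}+O(\sigma^{-2}).\tag{13}$$

To see this, replace the sums of the unimodal functions $e^{-\sigma/x}/x$ and $e^{-\sigma/x}/x^2$ by integrals, with errors at most twice their maxima. One $\gamma$ comes from the harmonic sum. The other comes from $\int_0^Ne^{-\sigma/x}dx/x=\ln(N/\sigma)-\gamma+o(1)$ as $N\to\infty$.

**Lemma 1.** *Let $0\le u_n\le1$. Let $q_k$ and $\Delta_k$ be the Taylor coefficients of $\exp(\sum u_nz^n/n)$ and of its reciprocal. Put $\bar q_k=(q_0+\dots+q_k)/(k+1)$ and $a_k=\Delta_0+\dots+\Delta_k$.*

*(a) $q_k\le\bar q_{k-1}$, and so $\bar q_k$ is nonincreasing.*

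*(b) $0\le a_k\le1$. If $u_n$ is nondecreasing, then $0\le-\Delta_k\le u_k/k$ for $k\ge1$.*

*Proof.* Differentiating the generating functions gives, with $u_0=0$,

$$kq_k=\sum_{n=1}^ku_nq_{k-n},\qquad-k\Delta_k=\sum_{n=1}^k(u_n-u_{n-1})a_{k-n}.$$

By (10), $a_k$ is the average of $\prod_i(1-u_{\lambda_i})$ over partitions of $k$. Both statements follow. ∎

**Lemma 2.** *We have $\mathbb E\,h^{-2}\le2K$. For $0\le s\le K$,*

$$\mathbb E\,[F^s/h]\le e^{-2\gamma}\ln\frac K{\max(s,1)}+C.$$

*Proof.* Apply Lemma 1(a) with $u_n=1$ for $n\ge k$ and $u_n=0$ otherwise. It shows that $\lambda_{\min}\ge k$ has probability at most $\bar q_{k-1}=1/k$. Since $1/h\le\lambda_{\min}$, the first bound follows.

Next let $1\le\sigma\le K/16$, $u_n=e^{-\sigma/n}$, $N=\sqrt{\sigma K}$ and $z=e^{-1/N}$. The weights $(1-z)^2(k+1)z^k$ sum to one and have mean at most $2N$. The average of $\bar q_k$ with these weights is

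$$\exp\Big[-S(\sigma)+\sum_n\frac{(1-u_n)(1-z^n)}n\Big].$$

Since $1-u_n\le\min(1,\sigma/n)$ and $1-z^n\le\min(1,n/N)$, the last sum is at most $C(\sigma/N)^{1/2}$. By monotonicity and Markov's inequality, the average is at least $(1-2N/K)\bar q_{K-1}$. Thus

$$\mathbb E\,e^{-\sigma h}=q_K\le\frac{e^{-2\gamma}}\sigma\Big(1+\frac C\sigma+C(\sigma/K)^{1/4}\Big).\tag{14}$$

Now write $1/h=\int_0^\infty e^{-\sigma h}d\sigma$. The range $\sigma\le\max(s,1)$ contributes at most one, because $\mathbb EF^s=1-e^{-1/s}$ by (10). The range $\sigma\ge K/16$ contributes at most $16\,\mathbb E\,h^{-2}/K\le32$. In between, use $F^s\le1$ and (14). ∎

## 4 The Lower Bound

The plan is to bound the mass term from below by a linear functional and then invert $h$ in the boson basis.

We may assume $M^2\le2$. The eigenvector is then not orthogonal to $\Omega$, so we write it as $\Psi=\Omega+\Psi_\perp$. Its valence component $\Phi_j$ has mean one. Put $W_j=\mu^2/r_j+g\delta_{j0}$. Dropping the higher sectors in $v$ and $w$, and using (5), we get

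$$M^2-1\ge\langle\Psi_\perp,(h-M^2/K)\Psi_\perp\rangle+\sum_jW_j(|\Phi_j|^2+|\Phi_{K-1-j}|^2).$$

Let $X$ be a valence state with real wave function $X_j$, and let $\tilde X=(1-\mathcal C)X$. Then $\langle\tilde X,\Psi\rangle=\sum_jX_j(\Phi_j+\Phi_{K-1-j})$. Completing the square in each $\Phi_j$, and then in $\Psi_\perp$, gives

$$M^2-1\ge4\sum_jX_j-2\sum_j\frac{X_j^2}{W_j}-\langle\tilde X_\perp,(h-M^2/K)^{-1}\tilde X_\perp\rangle+\mathcal D,\tag{15}$$

where $\mathcal D=\sum_jW_j|\Phi_j-X_j/W_j|^2\ge0$.

I choose

$$X=g\varphi(Y)X^0+\mu^2\int_0^Y\varphi(y)X^{s}\,dy,\qquad s=Ke^{-y},$$

and write $X_j=g\varphi(Y)\delta_{j0}+\mu^2\hat X_j$. This is a mixture of the states (12) with a positive measure $\nu$ on $[0,Y]$. Its atom at $y=Y$ is assigned $s=0$. The equation for $\varphi$ gives $\nu([y,Y])=-e^{2\gamma}\varphi'(y)$, so the total mass is $\mathcal E$.

For the first term of (15), the wave function of $X^s$ sums to $1-e^{-K/s}$. Therefore

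$$\sum_jX_j\ge\mathcal E-C\mu^2.\tag{16}$$

For the second term, the Cauchy–Schwarz inequality at $j=0$ gives $\sum X_j^2/W_j\le g\varphi(Y)^2+\mu^2\sum r_j\hat X_j^2$. With $t=1/s\le1$ and $t'=1/s'\le1$,

$$(1-e^{-t})(1-e^{-t'})\sum_{j\ge0}r_je^{-j(t+t')}=\frac{\sinh\frac t2\,\sinh\frac{t'}2\,\cosh\frac{t+t'}2}{\sinh^2\frac{t+t'}2}\le\frac{tt'}{(t+t')^2}+\frac{Ctt'}{t+t'}.$$

The first term on the right is the kernel of (9). The second has a bounded integral over $y$ and $y'$. Hence

$$\sum_j\frac{X_j^2}{W_j}\le g\varphi(Y)^2+\mu^2\int_0^Y\varphi^2dy+C\mu^2.\tag{17}$$

For the third term, let $F=\int F^sd\nu$, so that $0\le F\le\mathcal E$. Let $\ell$ be the number of parts of $\lambda$. The boson wave function of $\tilde X$ is $(1-(-1)^\ell)F$. On $\Omega^\perp$ we have $(h-M^2/K)^{-1}\le h^{-1}+4/(Kh^2)$. By Lemma 2 the third term is then at most

$$2\,\mathbb E[F^2/h]-2\,\mathbb E[(-1)^\ell F^2/h]+C\mu^2.$$

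Apply Lemma 1(b) to $u_n=e^{-\sigma/n}(1-e^{-n/s})(1-e^{-n/s'})$. It gives

$$\big|\mathbb E[(-1)^\ell e^{-\sigma h}F^sF^{s'}]\big|\le e^{-\sigma/K}/K.$$

Integrating over $\sigma$ and $\nu\times\nu$ bounds $|\mathbb E[(-1)^\ell F^2/h]|$ by $\mathcal E^2$. Next, $F^sF^{s'}\le F^{\max(s,s')}$, so Lemma 2 gives

$$\mathbb E[F^2/h]\le e^{-2\gamma}\iint\min(y,y')\,d\nu\,d\nu'+C\mathcal E^2=e^{2\gamma}\int_0^Y\varphi'^2dy+C\mathcal E^2.$$

Inserting these estimates in (15) and using (8), we find

$$M^2-1\ge2\mathcal E-C\mu^2+\mathcal D.\tag{18}$$

This proves the lower bound in (6).

## 5 Soft Partons

An upper bound needs a trial state, and a valence state will not do. The slow parton must be accompanied by pairs at every small momentum scale. I build this cloud in the sector of charge $-1$, and later attach a fast fermion with (11).

Let $\Pi$ project on the states with a single antifermion. For $\sum|c_n|^2/n<\infty$ define

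$$|c\rangle=\exp\Big(\sum_nc_n\alpha_n^\dagger/n\Big)d_0^\dagger|0\rangle.$$

Then $\alpha_n|c\rangle=c_n|c\rangle$ and $\langle c|c'\rangle=\exp\sum\bar c_nc_n'/n$. In particular $\omega_z$ is the state with $c_n=-z^n$.

In this section $A$ is any one of $b_j^\dagger b_j$, $d_j^\dagger d_j$ and $w$. The first lemma uses the free-fermion calculation of densities in coherent states, as in Okounkov [10].

**Lemma 3.** *Put $u_n=1+c_n$ and $\epsilon=2\sum|u_n|^2/n^2$. In the normalized state $|c\rangle$,*

$$\langle A\rangle\le\epsilon,\qquad\langle b_j^\dagger b_j\,d_i^\dagger d_i\rangle\le\epsilon^2+\Big(2\epsilon+\sup_n\frac{|u_n|}n\Big)^2.$$

*Proof.* By continuity we may assume that only finitely many $c_n$ are nonzero. On the unit circle, with its normalized measure, define

$$f(z)=\sum_lf_lz^l=e^{i\Theta},\qquad i\Theta=\sum_n\frac{u_nz^n-\bar u_nz^{-n}}n.$$

Then $\|f-1\|_2^2\le\|\Theta\|_2^2=\epsilon$. Since $|e^{i\Theta}-1-i\Theta|\le\Theta^2/2$, we also have $|f_n|\le|u_n|/n+\epsilon/2$ for $n\ge1$.

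Replacing $u$ by $c$ multiplies $f$ by $(1-z)/(1-z^{-1})=-z$. Equation (4) therefore gives $\langle U\rangle=\bar f_0$, so that $\langle w\rangle=\|f-1\|_2^2$.

The normalized state is $e^Bd_0^\dagger|0\rangle$ with $B=\sum(c_n\alpha_n^\dagger-\bar c_n\alpha_n)/n$, and

$$e^{-B}\psi_ke^B=-\sum_lf_l\psi_{k-1-l}.$$

Wick's theorem thus applies, with

$$\langle\psi_k^\dagger\psi_{k'}\rangle=\sum_{l\ge1}\bar f_{k+l}f_{k'+l}.$$

It follows that $\langle b_j^\dagger b_j\rangle=\sum_{l>j}|f_l|^2$ and $\langle d_j^\dagger d_j\rangle=\sum_{l<-j}|f_l|^2$. Both are at most $\epsilon$. Also $|\langle d_ib_j\rangle|\le|f_{i+j+1}|+\epsilon$, and Wick's theorem gives the second bound. ∎

For $\sigma\ge1$, let $\eta_\sigma$ be the coherent state with $c_n=c^\sigma_n=e^{-\sigma/n}-1$. Then

$$(1+\alpha_n)\eta_\sigma=e^{-\sigma/n}\eta_\sigma,\qquad\langle\eta_\sigma,\eta_{\sigma'}\rangle=e^{S(\sigma)+S(\sigma')-S(\sigma+\sigma')}.$$

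Equation (13) and Lemma 3 give $\|\eta_\sigma\|^2\le C\sigma$ and $\|d_ib_j\eta_\sigma\|^2\le C/\sigma$. They also give

$$\sum_n\frac{\langle(1+\alpha_n)\eta_\sigma,(1+\alpha_n)\eta_{\sigma'}\rangle}{n^2}=\frac{e^{2\gamma}\sigma\sigma'}{(\sigma+\sigma')^2}\Big(1+O\Big(\frac1\sigma+\frac1{\sigma'}\Big)\Big).\tag{19}$$

Taking the overlap with $\omega_z$ shows that $\Pi\eta_\sigma=\sum_ja_j(\sigma)d_j^\dagger|0\rangle$, where $a_j(\sigma)$ is the sequence of Lemma 1 for $u_n=e^{-\sigma/n}$. Hence

$$a_0=1,\qquad0\le a_{j-1}-a_j\le e^{-\sigma/j}/j,\qquad a_j\ge\max(0,1-j/\sigma).\tag{20}$$

The higher Fock components of clouds at different scales are nearly orthogonal, in the following sense.

**Lemma 4.** *Let $A'=A(1-\Pi)$. For $1\le\sigma\le\sigma'$,*

$$|\langle\eta_\sigma,A'\eta_{\sigma'}\rangle|\le C(\sigma/\sigma')^{1/4}.$$

*Proof.* Since $A\ge0$ commutes with $\Pi$, $|\xi|_A=\langle\xi,A'\xi\rangle^{1/2}$ is a seminorm. Suppose that for some $s\ge1$

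$$|c_n-c_n^s|\le C\min\big(n/s,(s/n)^{1/2}\big).\tag{21}$$

Then $\sum|c_n|^2/n\le\ln s+C$ and $\epsilon\le C/s$. By Lemma 3, the seminorm of $|c\rangle$ is at most $C$.

Put $\bar\sigma=\sqrt{\sigma\sigma'}$, $z=e^{-1/\bar\sigma}$ and $Z=z^P$. The operator $Z$ replaces $c_n$ by $z^nc_n$. Consider two families of coherent states, holomorphic in $t$:

$$c_n=c_n^\sigma\,[1+t(z^n-1)],\qquad|t|\le(\bar\sigma/\sigma)^{1/2};$$

$$c_n=z^n(te^{-\sigma'/n}-1),\qquad|t|\le\sigma'/\bar\sigma.$$

The first satisfies (21) with $s=\sigma$, by $|c_n^\sigma|\le\min(1,\sigma/n)$ and $1-z^n\le\min(1,n/\bar\sigma)$. The second satisfies (21) with $s=\bar\sigma$, by $e^{-\sigma'/n}\le n/\sigma'$. At $t=0$ the second state is $\omega_z$, whose seminorm vanishes. Schwarz's lemma, comparing $t=1$ with $t=0$, gives

$$|(1-Z)\eta_\sigma|_A\le C(\sigma/\sigma')^{1/4},\qquad|Z\eta_{\sigma'}|_A\le C(\sigma/\sigma')^{1/2}.$$

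Now write $A'=(1-Z)A'+A'Z+[Z,A']$. The first two terms are controlled by these bounds and the Cauchy–Schwarz inequality. The commutator vanishes for the number operators. For $w$ we have

$$[Z,w]=(1-z)UZ+(1-z^{-1})U^\dagger Z.$$

Its contribution is at most $C\bar\sigma^{-1}\|\eta_\sigma\|\,\|Z\eta_{\sigma'}\|\le C(\sigma/\bar\sigma)^{1/2}$. ∎

## 6 The Upper Bound

For $K<32$ the trial state $\Omega$ gives $M^2\le1+2g+C\mu^2$. This suffices, since then $\mathcal E=g+O(\mu^2)$. So let $K\ge32$, and set

$$Y_1=\min\big(Y,\beta^{-1}\ln(1/\mu)\big),\qquad R=Ke^{-Y_1},\qquad\eta=-\int_0^{Y_1}\varphi'(y)\,\eta_{Ke^{-y}}\,dy.$$

Write $D_n=\|(1+\alpha_n)\eta\|$. The triangle inequality and $|\varphi'|\le C\mu$ give

$$\|\eta\|\le C\mu\sqrt K,\qquad D_n\le C\mu\min\Big(\sqrt n,\frac n{\sqrt R}\Big),\qquad\|d_ib_j\eta\|\le\frac{C\mu}{\sqrt R}.\tag{22}$$

Equations (19) and (9), together with Lemma 4, give

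$$\sum_n\frac{D_n^2}{n^2}\le e^{2\gamma}\int_0^Y\varphi'^2dy+C\mu^2,\qquad\langle\eta,A'\eta\rangle\le C\mu.\tag{23}$$

Let $\omega=\sum_jd_j^\dagger|0\rangle$, so that $(1+\alpha_n)\omega=0$. This vector is not normalizable, and identities involving it are read level by level. Write $\Pi(\omega-\eta)=\sum_jp_jd_j^\dagger|0\rangle$. By (20), $0\le p_j\le1$ and $p_0=\varphi(Y_1)$. For $1\le j<K$, (20) also gives

$$p_j\le\varphi\big(\min(y_j,Y_1)\big)+C\mu,\qquad0\le p_j-p_{j-1}\le C\mu\,\frac{1+\ln j}j.\tag{24}$$

If $R>1$, then $\varphi(Y_1)\le2\mu$, so $p_j\le C\mu$ whenever $r_j\le R$.

**Removing the softest partons.** Uniformity in $K$ requires a gradual cutoff at very small momentum. Put $R'=\mu^2R$, and let $\chi_j$ be $1+\mu\ln(r_j/R')$ clipped to the interval $[0,1]$. Let $G$ multiply each fermionic basis state by $\chi_j$, where $j$ is its smallest occupied index. Define

$$\zeta=\omega-G(\omega-\eta).$$

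Then $\|\zeta\|\le C\mu\sqrt K$, and

$$\|(1+\alpha_n)\zeta\|\le D_n+\varepsilon_n,\qquad\varepsilon_n=\|[\alpha_n,G](\omega-\eta)\|.$$

I claim that

$$\sum_n\frac{\varepsilon_n^2}{n^2}\le C\mu^2,\qquad\sum_{n>\mu R}\frac{\varepsilon_n^2}{n^2}\le C\mu^3.\tag{25}$$

If $R'\le\frac12$, then $G=1$ and there is nothing to prove. Otherwise we treat the two parts of (2) separately.

A hopping term moves a parton from $j$ to $i=j-n$. It commutes with $G$ unless $i$ lies strictly below every previously occupied index. In that case the final state determines the initial one, and the change in $G$ is at most $\chi_j-\chi_i$. The hopping contribution to the first sum in (25) is therefore bounded by $\sum_j\rho_jT_j$, where

$$T_j=\sum_{i<j}\frac{(\chi_j-\chi_i)^2}{(j-i)^2},\qquad\rho_j=\|b_j(\omega-\eta)\|^2+\|d_j(\omega-\eta)\|^2\le p_j^2+C\mu.$$

We use $\chi_j-\chi_i\le\mu\ln(r_j/r_i)$ in two ranges.

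- For $r_j\le2R'$ we have $\rho_j\le C\mu$ and $T_j\le C\mu^2/r_j$. Only indices with $\chi_j>0$ contribute, and their sum of $1/r_j$ is at most $C/\mu$. The total is at most $C\mu^2$.
- For $r_j>2R'$ only $r_i<R'$ contributes, and $1-\chi_i\le\mu\ln(R'/r_i)$. So $T_j\le C\mu^2R'/r_j^2$, and the total is at most $C\mu^2$. If $n>\mu R$, then $r_j>\mu R$, and the total is at most $C\mu^3$.

A pair term $d_ib_j$ commutes with $G$ unless $\min(r_i,r_j)<R'$. For given $n$ there are at most $\min(n,4R')$ such terms. By (22), each contributes at most $C\mu/\sqrt R$ to $\varepsilon_n$. Their contribution to (25) is at most $C\mu^2R'/R=C\mu^4$. This proves (25).

By (22), $\sum_{n\le\mu R}D_n^2/n^2\le C\mu^3$. Splitting the sum at $n=\mu R$, and using (23) and (25), we obtain

$$\sum_nD_n\varepsilon_n/n^2\le C\mu^2.$$

**Attaching the fast fermion.** Let $\vartheta(P)$ equal one for $P\le K/16$, vanish for $P\ge K/8$, and be linear in between. Put $\xi=\vartheta\zeta$. Since $\|[\alpha_n,\vartheta]\zeta\|\le16(n/K)\|\alpha_n\zeta\|$, we have for $n\le K$

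$$\|(1+\alpha_n)\xi\|\le D_n+C\varepsilon_n+C\mu n/\sqrt K.$$

Squaring, and using the preceding estimates, gives

$$\sum_{n\le K}\frac{\|(1+\alpha_n)\xi\|^2}{n^2}\le e^{2\gamma}\int_0^Y\varphi'^2dy+C\mu^2.\tag{26}$$

The trial state is

$$\Psi=\Omega-(1-\mathcal C)\mathcal J_K\xi.$$

For $0\le n\le K/4$ and levels up to $K/8+1$, the fermion attached by $\mathcal J_{K-n}$ carries more than half the total momentum. On these levels $\mathcal J_{K-n}$ is therefore an isometry, and its range is orthogonal to the conjugate range. In particular $\|\Psi\|^2\ge K(1-C\mu)$.

For $K/4<n\le K$ we have $\alpha_n\xi=0$. The vectors $\mathcal J_{K-n}\xi$ are then distinct momentum components of $\sum_{|l|\le K}\psi_l^\dagger\xi$. Their squared norms sum to at most $(2K+1)\|\xi\|^2$, so they contribute at most $C\mu^2$ to $\langle h\rangle$. Since $(h-1/K)\Omega=0$, equations (11) and (26) give

$$\langle\Psi,(h-1/K)\Psi\rangle\le2e^{2\gamma}\int_0^Y\varphi'^2dy+C\mu^2.\tag{27}$$

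**The mass terms.** The valence wave function of $\Psi$ is symmetric under $j\to K-1-j$. For $j<K/2$ it is

$$\Phi_j=1-\vartheta(j)(1-\chi_jp_j).$$

It lies in $[0,1]$ and equals $\chi_jp_j$ for $j\le K/16$. Using (24), and comparing the sum over $r_j\ge R$ with an integral, we get

$$\sum_j\Phi_j^2/r_j\le\int_0^Y\varphi^2dy+C.$$

Here the terms with $r_j<R$ are bounded separately. If $R=1$, only $j=0$ occurs. If $R>1$, then $p_j\le C\mu$, and the indices with $\chi_j>0$ have $\sum1/r_j\le C/\mu$.

Also $\Phi_0^2\le\varphi(Y)^2+4\mu^2$. The squared differences of $\Phi_j$ sum to at most $C\mu^2$, by (24), the bound $|\chi_j-\chi_{j-1}|\le C\mu/j$, and the bound on $\|\zeta\|$. By (5), the valence part therefore has

$$\langle\mu^2v+gw\rangle\le2\mu^2\int_0^Y\varphi^2dy+2g\varphi(Y)^2+C\mu^2.\tag{28}$$

The rest of $\Psi$ is $-(1-\mathcal C)\mathcal J_K\xi'$, where $\xi'=\vartheta G\eta'$ and $\eta'=(1-\Pi)\eta$. It has no cross terms with the valence part in $v$ or $w$. Up to a factor of four, it suffices to estimate $\mathcal J_K\xi'$. By (23), its expectation of $v$ is at most

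$$\frac2K\|\xi'\|^2+C\mu\sum_{j<K,\ \chi_j>0}\frac1{r_j}\le C\ln(1/\mu).$$

For $w$, note that $U\mathcal J_K\xi'=\mathcal J_KU\xi'$. The expectation is thus

$$\|(1-U)\xi'\|^2+\|b_0\xi'\|^2\le2\langle\eta',w\eta'\rangle+2\|[U,\vartheta G]\eta'\|^2.$$

The operator $U$ maps basis states to distinct basis states or to zero. It changes the level by one and the smallest index by at most one. Hence $\|[U,\vartheta]\|\le16/K$, and

$$\|[U,G]\eta'\|^2\le C\mu\sum_j(\chi_{j+1}-\chi_j)^2.$$

With (22) and (23), the expectation of $w$ is at most $C\mu$. So the higher sectors add at most $C\mu^2\ln(1/\mu)$ to (28).

Adding (27) and using (8), we find

$$\langle\Psi,(H-1)\Psi\rangle\le K\big(2\mathcal E+C\mu^2\ln(1/\mu)\big).$$

Division by $\|\Psi\|^2$ completes the proof of (6).

**The wave function.** Now return to the true eigenvector. Equations (6) and (18) imply $\mathcal D\le C\mu^2\ln(1/\mu)$. For $j\ge1$,

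$$\frac{X_j}{W_j}=\int_{1/K}^1\varphi(\ln Kt)\,r_je^{-r_jt}\,\frac{2\sinh(t/2)}t\,dt=\varphi(y_j)+O\Big(\mu e^{-\beta y_j}+\frac1{r_j}+\frac{r_j}K\Big),$$

by the bound on $\varphi'$. The squares of these errors, weighted by $1/r_j$, have a bounded sum. This gives (7). ∎

## 7 Remarks

The two percent discrepancy is an effect of Fock-space truncation. In the valence approximation, the coefficient of $\varphi'^2$ in (8) is $\pi^2/3$. The soft pairs lower it to $e^{2\gamma}$. The same pairs change the small-$x$ behavior. As $K\to\infty$, the comparison function in (7) becomes $x^\beta$, with $x=r_j/K$ and $\beta=e^{-\gamma}\mu$. The function with 't Hooft's exponent differs from this by order $1/\mu$ in the squared norm of (7), so it is excluded for small $\mu$. The corresponding exponent in two-dimensional QCD at finite $N_c$ has been sought by numerical variation [11].

The theorem also fixes the coefficient of the induced operator. The effective coupling

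$$\kappa_{\rm eff}=\frac{\kappa+\tanh\tau}{1+\kappa\tanh\tau}\qquad\text{obeys}\qquad\frac{d\kappa_{\rm eff}}{d\tau}=1-\kappa_{\rm eff}^2.$$

Every $\kappa\ge0$ flows to one, and only $\kappa=1$ makes the leading mass shift independent of the resolution. Cutoff independence alone thus gives $g=e^\gamma m\mu$. This is the value which Refs. [3,8,9] obtained by comparison with the continuum or covariant theory.

Without the operator, the leading shift is

$$2e^\gamma m\mu\,\tanh\big(e^{-\gamma}(\mu/m)\ln K\big).$$

This comes within two percent of its limit only when $\ln K$ is about $4m/\mu$. Slow convergence at small mass is familiar from the two-body equation [12]; the formula gives its form with all sectors included. The induced operator therefore remains necessary in practical calculations.

I have treated only the lowest state, at $\theta=0$, through first order in $\mu$. I have bounded the limit points as $K\to\infty$ without proving that the limit exists. Other values of $\theta$ require a complex or negative coefficient of $U$. The induced term is then not positive, and the argument of Section 4 does not apply.
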